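\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin=3.2cm,hmargin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\model}{\textsc{Model}}
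\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\dist}{dist}

\title{Optimal community recovery in multi-type preferential attachment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a preferential attachment graph with $k$ hidden communities. Each new vertex sends $m\ge2$ edges to older vertices, chosen according to their community and to their degree raised to a power $\gamma\in[0,1]$. The graph and the order of arrival are observed. We determine the largest fraction of vertices that can be classified correctly, and we show that it can be approached arbitrarily closely in linear time. It equals the accuracy of an oracle who, in the local limit, is told the communities of all distant vertices. The result holds for two communities, for any number of symmetric communities, and for generic parameters. In particular, the gap between statistical and computational thresholds that is conjectured for the stochastic block model does not occur in these growing graphs. The proof uses scale invariance to show that belief propagation with arbitrarily weak side information does as well as the oracle. The algorithm obtains this side information from the edges that arrive later.
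\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and main results}

We ask how well the communities of a growing random graph can be recovered, and at what computational cost. The graph is the multi-type preferential attachment graph of Jordan~\cite{Jordan} and of Ben-Hamou, Broutin and Cazaux~\cite{BBC}, with any number of communities and several edges per vertex.

\begin{definition}[\model\ 1]
Fix integers $k,m\ge2$ and $\gamma\in[0,1]$, and write $f(d)=d^\gamma$. Let $p$ be a probability vector on $[k]$ and $\kappa$ a $k\times k$ stochastic matrix, both with positive entries, such that no two columns of $\kappa$ are proportional. The initial graph $G_{n_0}$ on $[n_0]$ is fixed and has no isolated vertex. Its vertices carry labels in $[k]$, and every label is present. For $t>n_0$, we add the vertex $t$ to $G_{t-1}$ as follows:
\begin{enumerate}
\item[(i)] it receives a label $\sigma_t$ with law $p$, independently of the past;
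\item[(ii)] each of its $m$ edges independently selects a label $b$ with probability $\kappa(\sigma_t,b)$, and then a vertex $v<t$ with that label, with probability proportional to $f(\deg_{t-1}(v))$.
\end{enumerate}
\end{definition}

In \model\ 2, the second step becomes:
\begin{enumerate}
\item[(ii')] each of the $m$ edges independently selects a vertex $v<t$ with probability proportional to $\kappa(\sigma_t,\sigma_v)f(\deg_{t-1}(v))$.
\end{enumerate}
The two models of~\cite{BBC} are the versions with $k=2$ and $m=1$. Let $D_t(b)$ be the sum of $f(\deg_t(v))$ over the vertices of $G_t$ with label $b$. Given the past and $\sigma_t=a$, an edge of $t$ selects a given vertex $v$ with probability $w_t(a,\sigma_v)f(\deg_{t-1}(v))/t$, where
\[
w_t(a,b)=\frac{t\,\kappa(a,b)}{D_{t-1}(b)}\ \text{ in \model\ 1},\qquad
w_t(a,b)=\frac{t\,\kappa(a,b)}{\sum_c\kappa(a,c)D_{t-1}(c)}\ \text{ in \model\ 2}.
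\]

\begin{assumption}\label{ass}
For each $b$, the ratio $D_t(b)/t$ converges almost surely to a constant $D_b$.
\end{assumption}

\begin{remark}
In \model\ 1, Assumption~\ref{ass} holds for all values of the parameters (Lemma~\ref{lem:weights}). In \model\ 2, it holds for $\gamma=0$ by the law of large numbers and for $\gamma=1$ by~\cite[Theorem~1]{Jordan}. Our results are unconditional in all these cases. For \model\ 2 with $0<\gamma<1$, we keep it as a hypothesis.
\end{remark}

Assumption~\ref{ass} is in force from now on. Let $w=\lim w_t$, and define the \emph{growth rates} and two stochastic matrices by
\[
\lambda_b=m\sum_ap_aw(a,b),\qquad P^\up(a,b)=w(a,b)D_b,\qquad P^\dn(b,a)=\frac{mp_aw(a,b)}{\lambda_b}.
\]
An edge is an \emph{out-edge} of its younger endpoint and an \emph{in-edge} of its older one. Its \emph{time} is the birth time of the younger endpoint. Write $f_j=f(m+j)$. Once times are divided by $n$, a vertex with label $b$ and $j$ in-edges receives a new one at time $y$ at rate about $\lambda_bf_j/y$. If it is born at $x$, the times $\by=\{y_1<\dots<y_d\}\subset(x,1]$ of its in-edges then have density
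\begin{equation}\label{eq:g}
g_b(x;\by)=e^{-\lambda_bI}\prod_{i=1}^d\frac{\lambda_bf_{i-1}}{y_i},\qquad I=\int_x^1f_{\#\{i:\,y_i\le s\}}\frac{\dd s}{s}.
\end{equation}

\begin{definition}[The limit tree $T$]\label{def:tree}
Every vertex of $T$ has $m$ out-edges. The root $o$ has a label $b$ with law $p$, an independent uniform birth time $x\in(0,1]$, and in-edge times with density $g_b(x;\cdot)$. Recursively and independently, each edge with only one endpoint receives a second one. Let $a$ be the label of the existing endpoint and $y$ the time of the edge.
\begin{enumerate}
\item[($\dn$)] If the edge is an in-edge, the new vertex has a label $b$ with law $P^\dn(a,\cdot)$. It is born at $y$, and its in-edge times have density $g_b(y;\cdot)$.
\item[($\up$)] If the edge is an out-edge, the new vertex has a label $b$ with law $P^\up(a,\cdot)$. Its birth time $x<y$ and its other in-edge times $\by$ have joint density $\frac{p_b}{\lambda_bD_b}\,g_b(x;\by\cup\{y\})$.
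\end{enumerate}
\end{definition}

Consider an oracle who sees $T$ with all its birth times, and the labels of all vertices at distance at least $R$ from $o$. Let $\alpha_R(x)$ be the largest probability with which the oracle can guess $\sigma_o$ when $o$ is born at $x$. It is nonincreasing in $R$, and we set
\[
\alpha^\star(x)=\lim_{R\to\infty}\alpha_R(x),\qquad \alpha^\star=\int_0^1\alpha^\star(x)\dd x .
\]
We call the model \emph{separating} if $\alpha^\star(x)\to1$ as $x\to0$, that is, if the oracle recognizes the oldest vertices.

An \emph{estimator} $\hat\sigma\in[k]^n$ is a possibly randomized function of $G_n$. It knows the parameters and the order of arrival, and it sees no label. Its accuracy is
\[
\acc(\hat\sigma)=\max_\pi\frac1n\,\#\{v\le n:\hat\sigma_v=\pi(\sigma_v)\},
\]
where $\pi$ ranges over the permutations of $[k]$. Our main result is that the advantage of the oracle can be made up for in linear time.

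\begin{theorem}[Optimal recovery]\label{th:main}
Let $\eta>0$.
\begin{enumerate}
\item[(i)] Every sequence of estimators satisfies $\P(\acc(\hat\sigma)>\alpha^\star+\eta)\to0$.
\item[(ii)] If the model is separating, there is a randomized algorithm with running time $O(n)$ whose output satisfies $\P(\acc(\hat\sigma)<\alpha^\star-\eta)\to0$.
\end{enumerate}
\end{theorem}

Arithmetic operations have unit cost, and the constant in $O(n)$ depends on $\eta$ and on the parameters. We call the model \emph{symmetric} if $p$ is uniform and $\kappa(a,b)=\theta\one_{\{a=b\}}+(1-\theta)/k$ for some nonzero $\theta\in(-\frac1{k-1},1)$.

\begin{theorem}[No computational gap]\label{th:cases}
The conclusion of Theorem~\ref{th:main}(ii) holds in each of the following cases:
\begin{enumerate}
\item[(a)] the growth rates $\lambda_1,\dots,\lambda_k$ are distinct;
\item[(b)] there are two communities;
\item[(c)] the model is symmetric.
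\end{enumerate}
\end{theorem}

In \model\ 1, case~(a) means that the ratios $(p\kappa)_b/p_b$ are distinct, which holds for almost every choice of the parameters. In case~(c), the theorem gives the exact threshold for \emph{weak recovery}, that is, for an accuracy bounded away from $1/k$. For every $k$, weak recovery is possible if and only if $\alpha^\star>1/k$, and it can then be done in linear time. The condition $\alpha^\star>1/k$ says that the reconstruction problem on $T$ is solvable.

\begin{corollary}\label{cor:KS}
In the symmetric model with $\theta>1/m$, weak recovery is possible in linear time for all $k\ge k_0(m,\theta)$.
\end{corollary}

\begin{remark}
This goes beyond the Kesten--Stigum bound. Take $m\ge5$ and $1/m<\theta<1/(2\sqrt m)$. The stochastic block model with the same $\theta$ and the same mean degree $2m$ is then below its Kesten--Stigum threshold $2m\theta^2=1$, where polynomial-time recovery is conjectured to be impossible. For $\gamma=0$, the growing graph is below its own Kesten--Stigum threshold too, since $\theta^2$ is smaller than its percolation threshold $(1-\sqrt{1-1/m})/2$, computed in~\cite{BR}.
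\end{remark}

\begin{remark}
The algorithm uses the order of arrival in an essential way, and we do not know what happens when it is hidden. We also leave open the models with $k\ge3$ that are neither symmetric nor separating.
\end{remark}

\subsection{Related work}

The degrees of multi-type preferential attachment graphs were studied in~\cite{Jordan} for linear weights and in~\cite{BBC} for sublinear weights with a small exponent. Local limits were obtained in~\cite{RTV,BBCS} for one type, and in~\cite{ABBP} for several types and $\gamma\in\{0,1\}$. Our tree $T$ is a variant of these limits.

The recovery problem with known arrival times was introduced by Hajek and Sankagiri~\cite{HS}, for \model\ 2 with $\gamma=1$. They analyze estimators that use the in-edges of a single vertex. They also derive a message passing algorithm under an independence assumption, propose to seed it with estimates for the oldest vertices, and test it by simulation. Ben-Hamou and Velona~\cite{BV} give an exponential-time clustering procedure for a related tree with two strongly separated communities. Wang and Xu~\cite{WX} study a different growing model, with noise edges, and give guarantees on subsets of the vertices. These works do not determine the optimal accuracy.

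The natural point of comparison is the sparse stochastic block model. With two symmetric communities, weak recovery is possible exactly above the Kesten--Stigum threshold~\cite{Mas,MNS15,MNS18}, and the accuracy of the oracle is attained~\cite{MNS16,YP}. With many communities, recovery is possible below that threshold by exhaustive search~\cite{AS,BMNN}, but no efficient algorithm is expected to succeed there~\cite{DKMZ,HSt}. The corresponding question on trees is whether weak side information at every vertex can replace the labels on a distant boundary~\cite{KMS,ACGP}. On regular and Poisson trees this is true for two symmetric labels~\cite{YP} and false in general~\cite{GP}. Proposition~\ref{prop:sliding} shows that it is true on $T$, for every separating model.

The phenomenon is similar to threshold saturation in spatially coupled codes~\cite{KRU}. There, a chain of coupled systems with a known seed is designed so that belief propagation becomes optimal. Here the growth of the graph provides the chain. We also use Blackwell's comparison of experiments~\cite{Bla} and the idea of the sliding method for elliptic equations~\cite{BN}. The proof of the upper bound follows the plan of~\cite{MNS15}, and the refinement of a rough estimate by a local rule is in the spirit of~\cite{MNS16}.

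\subsection{Proof strategy and outline of the paper}

\subsubsection{Scale invariance and sliding}
Section~\ref{sec:tree} states the convergence of $G_n$ to $T$. In Section~\ref{sec:BP}, we compare two fixed points of belief propagation on $T$. The first, $M^+$, describes the oracle. The second, $M^-$, describes an observer who sees no label but has weak side information at every vertex. Both are indexed by the time $y$ of an edge. We compare $M^-_{ty}$ with $M^+_y$ for $t\in(0,1]$, which is possible because $T$ is scale invariant. For small $t$, the observer looks at very old vertices. These have many neighbors, so the deficit with respect to the oracle is small. The main step shows that the side information absorbs any sufficiently small deficit. Since the deficit is continuous in $t$, it vanishes all the way to $t=1$.

\subsubsection{Side information from later edges}
The algorithm is built in Section~\ref{sec:algo}. Suppose that the labels of the first $\eps t$ vertices are roughly known. A vertex that arrives after time $t$ and attaches both to one of them and to some $u\le t$ gives a noisy observation of $\sigma_u$. These observations are essentially independent given $G_t$ and its labels. With them we match the oracle on $G_t$, and so we learn most of the first $2\eps t$ labels. The resulting error bound does not depend on the error in the input, so errors do not accumulate as $t$ doubles. We start by trying all labelings of the first $O(\log\log n)$ vertices.

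The upper bound is proved in Section~\ref{sec:upper}, and Theorem~\ref{th:cases} in Section~\ref{sec:cases}. Section~\ref{sec:remaining} contains the proofs deferred from Section~\ref{sec:tree}. We omit integer parts when they play no role.

\section{Convergence to the limit tree}\label{sec:tree}

Write $\E_b$ for the expectation in $T$ given $\sigma_o=b$, and let
\[
\chi(\lambda)=\sum_{j\ge1}\prod_{i<j}\frac{\lambda f_i}{1+\lambda f_i}.
\]
This function is strictly increasing where it is finite.

\begin{lemma}\label{lem:weights}
Assumption~\ref{ass} holds in \model\ 1. In either model, under Assumption~\ref{ass}, the empirical degree distributions of the graphs $G_n$ almost surely converge to the law of $\deg(o)$ and are uniformly integrable. Moreover,
\begin{equation}\label{eq:D}
D_b=p_b\,\E_b[f(\deg(o))]\qquad\text{and}\qquad \lambda_bD_b=p_b\,\chi(\lambda_b).
\end{equation}
\end{lemma}

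The first identity shows that the density in step~($\up$) of Definition~\ref{def:tree} has total mass one. In \model\ 1 we have $\lambda_bD_b=m(p\kappa)_b$, so the second identity gives the criterion stated after Theorem~\ref{th:cases}.

We number the $m$ out-edges of each vertex, in $G_n$ and in $T$, in a uniformly random order. The \emph{$R$-neighborhood} of a vertex is the subgraph induced by the vertices at distance at most $R$, together with their labels, their birth times and the times of all their in-edges. In $G_n$, times are divided by $n$. An in-edge coming from outside this subgraph is \emph{dangling}. The neighborhood is \emph{proper} if it is a tree, avoids $[n_0]$, and has dangling edges that come from distinct vertices. It then consists of discrete data and of \emph{time coordinates}, namely the birth times and the times of the dangling edges.

By Definition~\ref{def:tree}, the $R$-neighborhood of $o$ in $T$ has density
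\begin{equation}\label{eq:density}
\prod_{v}p_{\sigma_v}\,g_{\sigma_v}(x_v;\by_v)\prod_{e}\frac{w(\sigma_{e^+},\sigma_{e^-})}{\lambda_{\sigma_{e^-}}}.
\end{equation}
Here $\by_v$ lists all the in-edge times of $v$, the second product is over the non-dangling edges, and $e^+,e^-$ are the younger and the older endpoint of $e$.

\begin{prop}\label{prop:local}
Let $\phi$ be a bounded function of the $R$-neighborhood that is almost everywhere continuous in the time coordinates. Then the average of $\phi$ over the vertices of $G_n$ converges almost surely to its expectation at the root of $T$.
\end{prop}

\section{Belief propagation on the limit tree}\label{sec:BP}

\subsection{Comparing experiments}

An \emph{experiment} is a family $\cE=(\cE_a)_{a\in[k]}$ of probability measures on a common space. We think of $\cE_a$ as the law of an observation when the label is $a$. Let $\ell\in\R_+^k$ be the vector of their densities with respect to a dominating measure. If $\psi:\R_+^k\to\R$ is continuous and homogeneous of degree one, then
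\[
\cE(\psi)=\int\psi(\ell)
\]
does not depend on the dominating measure. With the choice $\sum_a\cE_a$, the vector $\ell$ lies in the simplex. Its distribution is then called the \emph{standard measure} of $\cE$; it integrates $\ell$ to $\one=(1,\dots,1)$. We identify experiments with their standard measures, which form a compact set for weak convergence. An experiment is \emph{trivial} if all $\cE_a$ are equal, and \emph{perfect} if it reveals the label.

Let $\Psi$ be the set of continuous, concave, homogeneous functions $\psi:\R_+^k\to\R_+$ that vanish at the unit vectors $\be_a$. Such functions are superadditive, hence nondecreasing. We think of $\cE(\psi)$ as a Bayes risk. Two examples are
\[
\err(\ell)=|\ell|_1-\max_a\ell_a\qquad\text{and}\qquad B_{ab}(\ell)=\sqrt{\ell_a\ell_b}\quad(a\ne b).
\]
Let $\Psi_1$ consist of the functions of $\Psi$ that are $1$-Lipschitz for $|\cdot|_1$. This set is compact for uniform convergence on the simplex, and
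\begin{equation}\label{eq:bhat}
\psi\le\err\le\sum_{a<b}B_{ab}\qquad\text{for all }\psi\in\Psi_1.
\end{equation}

We write $\cE\succeq\cE'$ if $\cE(\psi)\le\cE'(\psi)$ for all $\psi\in\Psi$. By Jensen's inequality, this holds when $\cE'$ is obtained by discarding part of the observation in $\cE$. We measure the deficit of $\cE$ with respect to $\cE'$ in two ways:
\begin{align*}
\delta(\cE,\cE')&=\sup_{\psi\in\Psi_1}\big(\cE(\psi)-\cE'(\psi)\big),\\
\rho(\cE,\cE')&=\min\{r\in[0,1]:\ \cE'(\psi)\ge(1-r)\,\cE(\psi)\ \text{for all }\psi\in\Psi\}.
\end{align*}
Both satisfy the triangle inequality. The function $\delta$ is jointly continuous, and $\rho(\cE,\cE')=0$ means that $\cE\succeq\cE'$.

The product $\cE\otimes\cE'$ consists of two observations that are independent given the label, so their likelihood vectors are multiplied coordinatewise. If $\psi\in\Psi$ and $\ell'\in\R_+^k$, then $\psi(\ell'\,\cdot)\in\Psi$. Replacing one factor at a time, we get
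\begin{equation}\label{eq:tensor}
\rho\Big(\bigotimes_i\cE^i,\bigotimes_i\cE'^{\,i}\Big)\le\sum_i\rho(\cE^i,\cE'^{\,i}).
\end{equation}
Note also that $\cE(B_{ab})$ is multiplicative under products, and that it is less than $1$ unless $\cE_a=\cE_b$. For a stochastic matrix $P$, let $P\cE=(\sum_bP(a,b)\cE_b)_a$.

\begin{lemma}\label{lem:channel}
If all entries of $P$ are at least $c>0$, then $\rho(P\cE,P\cE')\le c^{-2}\delta(\cE,\cE')$.
\end{lemma}

\begin{proof}
Let $\psi\in\Psi$ and $\tilde\psi(\ell)=\psi(P\ell)-\sum_b\ell_b\psi(P\be_b)$. Then $\tilde\psi\in\Psi$. For $\ell\ne0$ we have $P\be_b\le\one\le P\ell/(c|\ell|_1)$ and $P\ell\le|\ell|_1\one$. Hence, for $s>0$,
\[
0\le\tilde\psi(\ell+s\be_b)-\tilde\psi(\ell)\le\frac{s}{c|\ell|_1}\,\psi(P\ell)\le\frac sc\,\psi(\one).
\]
So $\tilde\psi$ is Lipschitz with constant $\psi(\one)/c$, and
\[
(P\cE)(\psi)-(P\cE')(\psi)=\cE(\tilde\psi)-\cE'(\tilde\psi)\le\frac{\psi(\one)}{c}\,\delta(\cE,\cE').
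\]
To conclude, note that $(P\cE)(\psi)\ge\sum_b\psi(P\be_b)\ge c\,\psi(\one)$.
\end{proof}

We write $c_\star>0$ for the smallest entry of $P^\up$ and $P^\dn$.

\subsection{Side information and the two fixed points}

Let $\Lambda$ be a $k\times k$ matrix with positive entries and distinct rows. The \emph{side information} $\cS=\cS_\Lambda$ is the experiment in which, given the label $a$, one observes $k$ independent Poisson variables with means $\Lambda(a,1),\dots,\Lambda(a,k)$.

\begin{lemma}\label{lem:poisson}
Let $\Lambda_1,\dots,\Lambda_r\in(0,\infty)^k$ be distinct, and let $s_i$ be the law of $k$ independent Poisson variables with mean vector $\Lambda_i$. There is a sequence $(\bn_j)$ in $\N^k$ along which every ratio $s_i(\bn_j)/s_{i'}(\bn_j)$, $i\ne i'$, tends to $0$ or to $\infty$. In particular, $s_1,\dots,s_r$ are linearly independent.
\end{lemma}

\begin{proof}
Take $\bn_j=j\bn$, where $\bn\in\N^k$ is orthogonal to none of the vectors $\log\Lambda_i-\log\Lambda_{i'}$.
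\end{proof}

The matrix $w$ is obtained from $\kappa$ by rescaling rows or columns. So no two of its columns are proportional, and the rows of $P^\dn$ are distinct. By Lemma~\ref{lem:poisson},
\begin{equation}\label{eq:beta}
\beta:=\max_{a\ne b}\,(P^\dn\cS)(B_{ab})<1 .
\end{equation}

A \emph{message family} is a measurable family of experiments $M=(M^\up_y,M^\dn_y)_{0<y\le1}$. The experiment $M^\up_y$ represents what a vertex learns about its own label through an out-edge of time $y$, and $M^\dn_y$ what it learns through an in-edge of time $y$. We write $M_e$ for the experiment attached in this way to an edge $e$.

Consider a vertex created by step~($\up$) or~($\dn$) of Definition~\ref{def:tree} from an edge of time $y$, or else the root born at $y$. Its \emph{history} $h$ is its birth time together with the times of its in-edges, the edge that created it being left out. Let $d(h)$ be the number of these in-edges. Let $E(h)$ be the set of all its edges except the one that created it, so that $\#E(h)\le d(h)+m$. Let $\ell(h)\in(0,\infty)^k$ be the vector of the densities of $h$ given each label.

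In the three cases, we write $V^\up_y[M]$, $V^\dn_y[M]$ and $V^\circ_y[M]$ for the experiment in which one observes $h$, and then independent messages $M_e$ for $e\in E(h)$. Thus
\[
V[M](\psi)=\int V_h[M](\psi)\dd h,\qquad V_h[M](\psi)=\Big(\bigotimes_{e\in E(h)}M_e\Big)\big(\psi(\ell(h)\,\cdot)\big).
\]
Belief propagation, without and with side information, is given by
\[
F_0(M)^\bullet_y=P^\bullet V^\bullet_y[M],\qquad F_\cS(M)^\bullet_y=P^\bullet\big(V^\bullet_y[M]\otimes\cS\big),\qquad\bullet\in\{\up,\dn\}.
\]
Both maps preserve the order $\succeq$. By dominated convergence, both are continuous under pointwise convergence in $y$.

Let $M^{\rm all}$ be the family that reveals the label at the far end of each edge, and let $M^{\rm none}$ be the trivial family. The sequences $F_0^R(M^{\rm all})$ and $F_\cS^R(M^{\rm none})$ are monotone. They converge, because concave functions determine a measure on the simplex. Their limits satisfy
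\[
M^+=F_0(M^+)\qquad\text{and}\qquad M^-=F_\cS(M^-).
\]
By the branching structure of $T$, the oracle at distance $R$ has the experiment $V^\circ_x[F_0^{R-1}(M^{\rm all})]$. Hence
\begin{equation}\label{eq:alpha}
1-\alpha^\star(x)=V^\circ_x[M^+]\big(\err(p\,\cdot)\big).
\end{equation}
In particular, the model is separating if and only if $V^\circ_x[M^+]$ tends to the perfect experiment as $x\to0$. Similarly, $V^\circ_x[F_\cS^R(M^{\rm none})]\otimes\cS$ amounts to seeing the $R$-neighborhood of $o$ without its labels, but with independent side information at every vertex.

The rest of this section proves the following result.

\begin{prop}\label{prop:sliding}
If the model is separating, then $M^-\succeq M^+$ for every choice of $\Lambda$.
\end{prop}

We begin with two properties of the recursion. For $t\in(0,1]$, let $M^{(t)}$ be the family $y\mapsto M_{ty}$.

\begin{lemma}\label{lem:scale}
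\begin{enumerate}
\item[(i)] For every family $M$ and $\bullet\in\{\up,\dn\}$, we have $V^\bullet_{ty}[M]\succeq V^\bullet_y[M^{(t)}]$.
\item[(ii)] The maps $y\mapsto V^\bullet_y[M^\pm]$ are continuous on $(0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), discard the in-edges later than $t$ and divide all times by $t$. By~\eqref{eq:g}, given the label, the resulting history has the law of the history associated with an edge of time $y$.

For (ii), the density of the history is continuous in $y$ in the $L^1$ sense, by Scheff\'e's lemma. For $\bullet=\up$, the messages attached to a given history do not depend on $y$. So $V^\up_y[M^\pm]$ is continuous, and so is $M^{\pm,\up}_y$ by the fixed point equation. For $\bullet=\dn$, the only messages that depend on $y$ are $m-1$ copies of $M^{\pm,\up}_y$.
\end{proof}

\subsection{Side information lowers every risk}

For $\psi\in\Psi_1$, define the gain
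\[
\Gamma^\bullet(y,\psi)=V^\bullet_y[M^+](\psi)-\big(V^\bullet_y[M^+]\otimes\cS\big)(\psi)\ \ge0 .
\]
It is jointly continuous by Lemma~\ref{lem:scale}(ii).

\begin{lemma}\label{lem:gain}
If the model is separating and $\psi(\one)>0$, then $\Gamma^\up(y,\psi)>0$ for all $y\in(0,1]$.
\end{lemma}

\begin{proof}
Let $\mu$ be the standard measure of $V^\up_y[M^+]$. It is carried by the interior of the simplex, since $\ell(h)$, $P^\up$ and $P^\dn$ have positive entries.

We first show that every $\be_a$ is in the support of $\mu$. An observation in $V^\up_y[M^+]$ has the same form as an observation in $V^\circ_x[M^+]$ with $x<y$. The ratio of their densities given the label $b$ is
\[
\frac{p_b}{\lambda_bD_b}\,\frac{g_b(x;\by\cup\{y\})}{g_b(x;\by)}=\frac{f_d}{y}\cdot\frac{p_b}{D_b}\,e^{-\lambda_bJ}.
\]
Here $d=\#\by$, and $J$ is the change of $I$ in~\eqref{eq:g}. We have $0\le J\le\log(1/y)$ because $0\le f_{j+1}-f_j\le1$. Up to a factor that does not depend on $b$, the ratio is therefore bounded above and below, uniformly in the observation. As the model is separating, the standard measure of $V^\circ_x[M^+]$ charges any given neighborhood of $\be_a$ for all small $x$. Hence so does $\mu$.

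Now suppose that $\Gamma^\up(y,\psi)=0$, and let $s(\bn)=(\cS_a(\bn))_a$. Then $\psi(\ell)=\sum_{\bn}\psi(\ell s(\bn))$ for $\mu$-almost every $\ell$. For such an interior $\ell$, let $L_\ell\ge\psi$ be a linear form with $L_\ell(\ell)=\psi(\ell)$. Since $\sum_{\bn}s(\bn)=\one$, we must have $\psi=L_\ell$ at every point $\ell s(\bn)$.

Take two such vectors $\ell,\ell'$, and let $(c_a)$ be the coefficients of $L_{\ell'}-L_\ell$. Then
\[
\sum_ac_a\ell_as_a(\bn)\ \ge\ 0\ \ge\ \sum_ac_a\ell'_as_a(\bn)\qquad\text{for all }\bn .
\]
If $c\ne0$, then along the sequence of Lemma~\ref{lem:poisson} both sums are dominated by the same index $a$, which has $c_a\ne0$. They then have the same strict sign, which is impossible. So a single linear form $L\ge\psi$ agrees with $\psi$ on the support of $\mu$. It vanishes at every $\be_a$, so $L=0$ and $\psi=0$.
\end{proof}

\subsection{The sliding argument}

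For $t\in(0,1]$, define the deficit
\[
\bar\rho(t)=\sup_{0<y\le1}\ \max_{\bullet\in\{\up,\dn\}}\rho\big(M^{-,\bullet}_{ty},M^{+,\bullet}_y\big).
\]

\begin{lemma}\label{lem:gap}
If the model is separating, there is $\rho_0>0$ such that $\bar\rho(t)\notin(0,\rho_0]$ for all $t\in(0,1]$.
\end{lemma}

\begin{proof}
Fix $t$; no constant below depends on it. Write $N=(M^-)^{(t)}$, $\rho^\bullet(y)=\rho(N^\bullet_y,M^{+,\bullet}_y)$ and $\bar\rho=\bar\rho(t)$. By Lemma~\ref{lem:scale}(i), we have $N\succeq F_\cS(N)$. Lemma~\ref{lem:channel} then gives
\begin{equation}\label{eq:rhodelta}
\rho^\bullet(y)\le c_\star^{-2}\,\delta\big(V^\bullet_y[N]\otimes\cS,\ V^\bullet_y[M^+]\big).
\end{equation}
For a history $h$, let $r(h)=\sum_{e\in E(h)}\rho(N_e,M^+_e)$, so that $r(h)\le(d(h)+m)\bar\rho$. We apply~\eqref{eq:tensor} for each $h$ and obtain, for $\psi\in\Psi_1$,
\begin{equation}\label{eq:key}
\big(V^\bullet_y[N]\otimes\cS\big)(\psi)-V^\bullet_y[M^+](\psi)\ \le\ \int r(h)\,V_h[N](\psi)\dd h-\Gamma^\bullet(y,\psi).
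\end{equation}
Since $N^\dn_y\succeq P^\dn\cS$ for all $y$, the bounds~\eqref{eq:bhat} and~\eqref{eq:beta} give
\begin{equation}\label{eq:decay}
V_h[N](\psi)\le k\,|\ell(h)|_1\,\beta^{d(h)},\qquad\text{where}\quad\int|\ell(h)|_1\dd h=k .
\end{equation}

\emph{Old edges.} Given the label $b$, the variable $d(h)$ dominates a Poisson variable with mean $\lambda_b\log(1/y)$. Hence $\int(d(h)+m)\beta^{d(h)}|\ell(h)|_1\dd h\to0$ as $y\to0$. By~\eqref{eq:rhodelta}--\eqref{eq:decay}, there is $y_0\in(0,1)$ such that
\begin{equation}\label{eq:old}
\rho^\bullet(y)\le\bar\rho/2\qquad\text{for }y\le y_0,\ \bullet\in\{\up,\dn\}.
\end{equation}

\emph{Recent in-edges.} For a vertex born after $y_0$, the in-edge times have a bounded intensity, because $f$ grows at most linearly. The same three inequalities give
\[
\rho^\dn(y)\le C\rho^\up(y)+C\int_y^1\rho^\dn(y')\dd y'\qquad\text{for }y\ge y_0 .
\]
By Gronwall's lemma, there is $C_1\ge1$ such that
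\begin{equation}\label{eq:down}
\sup_{y\ge y_0}\rho^\dn(y)\le C_1\sup_{y\ge y_0}\rho^\up(y).
\end{equation}

\emph{Recent out-edges.} Let $\eps=c_\star^2/(4C_1)$, and choose $\Delta$ such that $k^2(d+m)\beta^d\le\eps$ for all $d>\Delta$. We split the integral in~\eqref{eq:key} according to whether $d(h)\le\Delta$. Using $V[N](\psi)\le\psi(\one)$ and~\eqref{eq:decay}, we bound it by
\[
\bar\rho\,\big((\Delta+m)\psi(\one)+\eps\big).
\]
If $(\Delta+m)\psi(\one)\le\eps$, this is at most $2\eps\bar\rho$. The pairs $(y,\psi)\in[y_0,1]\times\Psi_1$ with $(\Delta+m)\psi(\one)\ge\eps$ form a compact set. On this set, $\Gamma^\up\ge\Gamma_0$ for some $\Gamma_0>0$, by Lemma~\ref{lem:gain}. Since $\psi(\one)\le k$, the right-hand side of~\eqref{eq:key} is nonpositive for these pairs as soon as
\[
\bar\rho\le\rho_0:=\frac{\Gamma_0}{(\Delta+m)k+\eps}.
\]
In that case~\eqref{eq:rhodelta} gives $\rho^\up(y)\le2\eps\bar\rho/c_\star^2=\bar\rho/(2C_1)$ for all $y\ge y_0$. Together with~\eqref{eq:old} and~\eqref{eq:down}, this yields $\bar\rho\le\bar\rho/2$, so $\bar\rho=0$.
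\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sliding}]
Let $W^\bullet_y=V^\bullet_y[M^-]\otimes\cS$. By~\eqref{eq:decay} with $t=1$, we have $W^\bullet_y(\err)\to0$ as $y\to0$. Since $\delta(\cE,\cE')\le\cE(\err)$, Lemma~\ref{lem:channel} shows that $\bar\rho(t)\to0$ as $t\to0$.

Moreover, $y\mapsto W^\bullet_y$ extends continuously to $[0,1]$, with the perfect experiment at $0$. It is thus uniformly continuous. By Lemma~\ref{lem:channel} and the triangle inequality, $\bar\rho$ is continuous on $(0,1]$. It takes no value in $(0,\rho_0]$, so it vanishes identically. In particular, $\bar\rho(1)=0$.
\end{proof}

\section{The algorithm}\label{sec:algo}

In this section the model is separating. Let $\cF_t$ be generated by $G_t$, its labels, and the random choices that the algorithm makes for the vertices up to $t$. We call a sequence of events $(\Omega_t)$ \emph{typical} if, almost surely, $\Omega_t$ holds for all large $t$. For a labeling $\tau$ of $[s]$, let $\dist(\tau,\sigma)$ be the fraction of $[s]$ on which $\tau$ and $\sigma$ differ. Set
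\[
Q(a,b)=\sum_cp_c\,w(c,a)w(c,b).
\]
This matrix has positive entries. Its rows are distinct, since $Q(\be_a-\be_b)=0$ implies $w(\be_a-\be_b)=0$.

\subsection{Later edges form a block model}

Fix $\eta\in(0,1]$. For each vertex $s\in(t,(1+\eta)t]$, let $u$ and $v$ be the targets of its first two edges. If $u,v\le t$, we \emph{keep} the ordered pair $(u,v)$ with probability
\[
\frac{s^2}{4t^2f(\deg_{s-1}(u))f(\deg_{s-1}(v))}\le1 .
\]
This probability does not involve the labels.

\begin{lemma}\label{lem:pairs}
Let $\zeta>0$. The kept pairs can be coupled with a point process on $[t]^2$ which, given $\cF_t$, is Poisson with intensity $\eta\,Q(\sigma_u,\sigma_v)/(4t)$ at $(u,v)$, in such a way that the following holds. For some $c>0$ and some typical events $\Omega_t$, the probability that $\Omega_t$ holds and the two processes differ in more than $\zeta t$ points is at most $e^{-ct}$.
\end{lemma}

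\begin{proof}
Given $\cF_{s-1}$, the vertex $s$ yields the kept pair $(u,v)$ with probability $Q_s(\sigma_u,\sigma_v)/(4t^2)$, where $Q_s$ is defined like $Q$ with $w_s$ in place of $w$. Let $\Omega_t$ be the event that $t$ is large, that the label frequencies in $[t]$ are at most $2p$, and that $\max|Q_s-Q|\le\zeta/4$ for $t<s\le2t$.

When the frequencies are at most $2p$, the numbers $Q(\sigma_u,\sigma_v)/(4t^2)$ sum to at most $1$, because $p_b\le D_b$ and $\sum_bw(a,b)D_b=1$. We couple the steps one by one with independent steps that use these probabilities. As long as the bound on $Q_s$ holds, each step disagrees with probability at most $\zeta/16$. We then replace the number of independent steps by a Poisson variable with mean $\eta t$. Chernoff bounds control both sources of error.
\end{proof}

\subsection{From a rough estimate to an optimal one}

For $\xi\in(0,1]$, let
\[
\bar e(\xi)=\frac1\xi\int_0^\xi(1-\alpha^\star(x))\dd x .
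\]
Then $\bar e(1)=1-\alpha^\star$, and $\bar e(\xi)\to0$ as $\xi\to0$.

A \emph{symmetry} is a permutation $\pi$ of $[k]$ that preserves $p$ and $P^\up$. It also preserves the numbers $\lambda_bD_b=m\sum_ap_aP^\up(a,b)$. By~\eqref{eq:D}, it therefore preserves $\lambda$, $D$, $w$, $Q$ and the law of $T$.

\begin{prop}\label{prop:step}
There is $\delta_1>0$, depending only on $p$ and $Q$, with the following property. For all $\eps,\eta,\xi,\zeta\in(0,1]$, there is a procedure that takes $G_{(1+\eta)t}$ and a labeling $\tau$ of $[\eps t]$, and returns a labeling $\hat\sigma$ of $[\xi t]$ in time $O(t)$. For some $c>0$ and some typical events $\Omega_t$, it satisfies
\[
\P\big(\Omega_t,\ \dist(\tau,\pi\circ\sigma)\le\delta_1,\ \dist(\hat\sigma,\pi\circ\sigma)>\bar e(\xi)+\zeta\big)\le e^{-ct}
\]
for every $\cF_t$-measurable $\tau$ and every symmetry $\pi$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:pairs} and Proposition~\ref{prop:local} apply equally to $\pi\circ\sigma$, so we may take $\pi$ to be the identity. Let $\cK$ be a closed ball around the matrix $(Q(a,j)p_j)_{a,j}$. We take it so small that all its matrices have positive entries, and that the possible values of different rows form disjoint sets.

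\emph{The side information.} For $u\le t$, let $N_u(j)$ be the number of kept pairs $(u,v)$ with $v\le\eps t$ and $\tau_v=j$. Let $N'_u$ be the same vector for the Poisson process of Lemma~\ref{lem:pairs}. Given $\cF_t$, the vectors $N'_u$ are independent, and $N'_u$ is an observation of $\sigma_u$ through $\cS_{c_0\Lambda}$, where
\[
c_0=\frac{\eps\eta}{4},\qquad\Lambda(a,j)=\frac1{\eps t}\sum_{v\le\eps t:\ \tau_v=j}Q(a,\sigma_v).
\]
We choose $\delta_1$ so that $\Lambda\in\cK$ whenever $\dist(\tau,\sigma)\le\delta_1$ and the label frequencies in $[\eps t]$ are within $\delta_1$ of $p$.

\emph{Local rules.} Fix any $\Lambda'\in\cK$. Consider $T$ with side information $\cS_{c_0\Lambda'}$ at every vertex, and condition on the root being born before $\xi$. By Proposition~\ref{prop:sliding} and~\eqref{eq:alpha}, for large $R$ the label $\sigma_o$ can be guessed from the $R$-neighborhood, without its labels, with error probability less than $\bar e(\xi)+\zeta/2$.

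By martingale convergence, this remains true for a \emph{finite rule}. By this we mean a rule that rounds the times to a finite grid, truncates the counts, and abstains unless the neighborhood is proper and has degrees below some bound. An abstention counts as an error. The error probability of a finite rule is continuous in $\Lambda'$. By compactness, there are $r>0$ and finitely many finite rules such that, on each ball of radius $r$ in $\cK$, one of these rules has error probability less than $\bar e(\xi)+\zeta/2$ throughout.

\emph{Choosing the rule.} The map that sends $\Lambda'\in\cK$ to the mixture $\sum_ap_a(\cS_{c_0\Lambda'})_a$ is continuous. It is injective by Lemma~\ref{lem:poisson} and the choice of $\cK$. So $\Lambda$ is determined to within $r$ by finitely many probabilities of its mixture, known to a fixed precision. The procedure estimates these probabilities by the empirical frequencies of the vectors $N_u$. It picks the best fit in a fine finite net of $\cK$, and applies the corresponding rule to every vertex $v\le\xi t$ in $G_t$, with the $N_u$ as side information. This takes time $O(t)$.

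\emph{Concentration.} First use the vectors $N'_u$ and condition on $\cF_t$. Changing one of them changes a bounded number of outputs of any finite rule. By McDiarmid's inequality, the empirical frequencies of the $N'_u$ and the fraction of errors of each rule are close to their conditional means, except with exponentially small probability. These means are linear combinations, with bounded coefficients, of the frequencies in $G_t$ of finitely many labeled neighborhoods with rounded times. By Proposition~\ref{prop:local}, on typical events they are as close as we wish to their values on $T$, uniformly in $\Lambda\in\cK$.

Finally, Lemma~\ref{lem:pairs} allows us to assume that $N_u\ne N'_u$ for an arbitrarily small fraction of the vertices. This changes the frequencies and the fractions of errors by arbitrarily little.
\end{proof}

\subsection{Choosing among candidates}

\begin{prop}\label{prop:select}
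There is $\delta_2\in(0,\delta_1]$ with the following property. For each $\eps\in(0,1]$, there is a procedure that takes $G_{2t}$ and an $\cF_t$-measurable list of at most $t$ labelings of $[\eps t]$, and returns one of them, $\hat\tau$, in time $O(t)$ per labeling. With probability tending to one, if the list contains some $\tau$ with $\dist(\tau,\sigma)\le\delta_2$, then $\dist(\hat\tau,\pi\circ\sigma)\le\delta_1$ for some symmetry $\pi$.
\end{prop}

\begin{proof}
Let $s=\eps t$. The \emph{profile} of a labeling of $G_s$ lists the fraction of vertices with each label $a$, and the fraction of edges that go from label $a$ to label $b$. The profile of $\sigma$ converges to $(p_a,\,p_aP^\up(a,b))_{a,b}$. Choose $\zeta>0$ such that each permutation that is not a symmetry moves this limit by more than $3\zeta$. Call a labeling \emph{plausible} if its profile is within $\zeta$ of the limit. The degrees are uniformly integrable, so there is $\delta'\in(0,\delta_1]$ such that the following holds for large $s$: a labeling within distance $\delta'$ of $\pi\circ\sigma$ is plausible if and only if $\pi$ is a symmetry.

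Next, consider the loss
\[
L(\tau)=\frac1{s^2}\sum_{u,v\le s}\big(Q(\tau_u,\tau_v)-Q(\sigma_u,\sigma_v)\big)^2 .
\]
It is a continuous function of the matrix $C(b,j)=\#\{v\le s:\sigma_v=b,\,\tau_v=j\}/s$, whose row sums tend to $p$. Suppose that it vanishes at a matrix $C$ with row sums $p$. If $C(b,j)$ and $C(b',j)$ are both positive, then the rows $b$ and $b'$ of $Q$ agree, so $b=b'$. Thus $C$ is supported on the graph of a permutation. By compactness, there is $L_0>0$ such that, for large $s$, every $\tau$ with $L(\tau)\le2L_0$ is within distance $\delta'$ of some $\pi\circ\sigma$. Choose $\delta_2\le\delta'$ such that $\dist(\tau,\sigma)\le\delta_2$ implies $L(\tau)\le L_0$.

Using the kept pairs with $\eta=1$, define
\[
\hat L(\tau)=\frac1{s^2}\sum_{u,v\le s}Q(\tau_u,\tau_v)^2-\frac{8t}{s^2}\sum_{\text{kept }(u,v)\in[s]^2}Q(\tau_u,\tau_v).
\]
The first sum depends only on the label counts of $\tau$, so $\hat L(\tau)$ can be computed in time $O(t)$. We use Lemma~\ref{lem:pairs}, a Chernoff bound and a union bound over the list. With probability tending to one, $\hat L-L$ is then within $L_0/2$ of the same constant for all the candidates. We return the plausible candidate with the smallest $\hat L$, or any candidate if none is plausible. If the list contains some $\tau$ with $\dist(\tau,\sigma)\le\delta_2$, then $\hat\tau$ is plausible and $L(\hat\tau)\le2L_0$. The claim follows.
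\end{proof}

\subsection{Proof of Theorem~\ref{th:main}(ii)}

Let $\eta\le1$. Choose $\eps\le1/2$ such that $\bar e(\xi)\le\delta_2/2$ for all $\xi\le2\eps$. Let
\[
J=\Big\lfloor\log_2\frac{n}{\log\log n}\Big\rfloor,\qquad t_0=\Big\lfloor\frac{2^{-J}n}{1+\eta}\Big\rfloor,\qquad t_j=2^jt_0,\qquad J'=\lfloor J/2\rfloor .
\]
Then $t_0$ is of order $\log\log n$, and $t_J\sim n/(1+\eta)$. The algorithm has four stages.
\begin{enumerate}
\item Start from each of the $(\log n)^{O(1)}$ labelings of $[\eps t_0]$. For $j=0,\dots,J'-1$, apply Proposition~\ref{prop:step} at $t=t_j$ with parameters $(\eps,1,2\eps,\delta_2/2)$. This turns a labeling of $[\eps t_j]$ into an $\cF_{t_{j+1}}$-measurable labeling of $[\eps t_{j+1}]$.
\item Apply Proposition~\ref{prop:select} at $t=t_{J'}$ to the resulting list. This gives a single $\cF_{t_{J'+1}}$-measurable labeling of $[\eps t_{J'+1}/2]$.
\item For $j=J'+1,\dots,J-1$, apply Proposition~\ref{prop:step} at $t=t_j$ with parameters $(\eps/2,1,\eps,\delta_2/2)$.
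\item Apply Proposition~\ref{prop:step} at $t=t_J$ with parameters $(\eps/2,\eta,1,\eta)$. Give arbitrary labels to the vertices later than $t_J$.
\end{enumerate}
The first two stages take time $n^{1/2+o(1)}$ and the last two take time $O(n)$.

Since $t_0\to\infty$, with probability tending to one all the typical events involved hold for every $t\ge t_0$. Moreover, $\sum_je^{-ct_j}\to0$. The following therefore holds with probability tending to one. In stage~(1), the run that starts from the true labels stays within distance $\delta_2$ of $\sigma$. Stage~(2) returns a labeling within distance $\delta_1$ of $\pi\circ\sigma$ for some symmetry $\pi$, and stage~(3) preserves this property. Stage~(4) then agrees with $\pi\circ\sigma$ on at least $(\alpha^\star-\eta)t_J$ vertices. The accuracy is thus at least $\alpha^\star-3\eta$, and $\eta$ is arbitrary. \qed

\section{The upper bound}\label{sec:upper}

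Fix $R\ge1$, and let $U_v$ be the set of vertices at distance less than $R$ from $v$ in $G_n$. Suppose that the $R$-neighborhood of $v$ is proper. To each labeling $\sigma'$ that agrees with $\sigma$ outside $U_v$, give the weight
\begin{equation}\label{eq:gibbs}
\prod_{u\in U_v}p_{\sigma'_u}\exp(-\lambda_{\sigma'_u}I_u)\prod_{e\text{ meets }U_v}w(\sigma'_{e^+},\sigma'_{e^-}),
\end{equation}
where $I_u$ is defined as in~\eqref{eq:g}. Let $\nu_v$ be the law of $\sigma'_v$ under the normalized weights. If the neighborhood is not proper, let $\nu_v=p$. By~\eqref{eq:density}, the same formula on $T$ gives the posterior of the oracle. So Proposition~\ref{prop:local} yields
\begin{equation}\label{eq:alphaR}
\frac1n\sum_v\max_a\nu_v(a)\ \longrightarrow\ \int_0^1\alpha_R(x)\dd x\qquad\text{a.s.}
\end{equation}

\begin{lemma}\label{lem:gibbs}
If $v$ is a uniform vertex, then $\nu_v-\P(\sigma_v\in\cdot\mid G_n,v,(\sigma_u)_{u\notin U_v})\to0$ in probability.
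\end{lemma}

\begin{proof}
Let $v_{t,i}$ be the target of the $i$-th edge of $t$. The law of $\sigma$ given $G_n$ is proportional to
\begin{equation}\label{eq:post}
\prod_{t>n_0}p_{\sigma_t}\prod_{i=1}^m\frac{\kappa(\sigma_t,\sigma_{v_{t,i}})}{\langle z_{t,i},D_{t-1}\rangle}.
\end{equation}
Here $z_{t,i}$ is the unit vector of index $\sigma_{v_{t,i}}$ in \model\ 1, and $z_{t,i}=\kappa(\sigma_t,\cdot)$ in \model\ 2. In both models, the conditional mean of $z_{t,i}(b)/\langle z_{t,i},D_{t-1}\rangle$ given $\cF_{t-1}$ is $\sum_ap_aw_t(a,b)/t$. These terms are $O(1/t)$ as long as $D_{t-1}(b)\ge D_bt/2$ for all $b$. By Assumption~\ref{ass} and Doob's inequality, for each $\eps>0$,
\begin{equation}\label{eq:doob}
\max_{\eps n\le s\le n}\Big|\sum_{t=\eps n}^s\Big(\sum_{i=1}^m\frac{z_{t,i}(b)}{\langle z_{t,i},D_{t-1}\rangle}-\frac{\lambda_b}{t}\Big)\Big|\longrightarrow0\quad\text{in probability}.
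\end{equation}

By Proposition~\ref{prop:local}, up to an event of arbitrarily small probability, we may assume that the neighborhood of $v$ is proper, has bounded degrees and avoids $[\eps n]$. Change $\sigma$ to $\sigma'$ on $U_v$. Then $D_t$ changes by
\[
\Delta_t=\sum_{u\in U_v,\ u\le t}f(\deg_t(u))\,(\be_{\sigma'_u}-\be_{\sigma_u}).
\]
This sequence is bounded, vanishes before $\eps n$, and has a bounded number of jumps.

A bounded number of edges meet $U_v$. Under $\sigma'$, the factor of such an edge in~\eqref{eq:post} is $(1+o(1))\,w(\sigma'_{e^+},\sigma'_{e^-})/t$, and likewise under $\sigma$. For the other edges, $z_{t,i}$ does not change. By~\eqref{eq:doob}, the logarithm of the product of their factors changes by
\[
-\sum_{t,i}\frac{\langle z_{t,i},\Delta_{t-1}\rangle}{\langle z_{t,i},D_{t-1}\rangle}+o(1)
=-\sum_t\frac{\langle\lambda,\Delta_{t-1}\rangle}{t}+o(1)
=-\sum_{u\in U_v}(\lambda_{\sigma'_u}-\lambda_{\sigma_u})I_u+o(1).
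\]
The errors are uniform in $\sigma'$. So the ratio of the weights of $\sigma'$ and $\sigma$ is asymptotically the same in~\eqref{eq:post} and in~\eqref{eq:gibbs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
By conditioning on its random choices, we may assume that $\hat\sigma$ is a function of $G_n$. Let $Y_v=\one_{\{\hat\sigma_v=\sigma_v\}}-\nu_v(\hat\sigma_v)$. Two independent uniform vertices $u$ and $v$ are at distance more than $2R$ with probability tending to one. In that case $Y_u$ is determined by $G_n$ and the labels outside $U_v$. Lemma~\ref{lem:gibbs} then gives $\E[Y_uY_v]\to0$, that is, $\frac1n\sum_vY_v\to0$ in $L^2$.

By~\eqref{eq:alphaR}, the fraction of vertices with $\hat\sigma_v=\sigma_v$ is at most $\int_0^1\alpha_R+o(1)$ in probability. We apply this to the $k!$ estimators $\pi^{-1}\circ\hat\sigma$, and let $R\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{th:cases} and Corollary~\ref{cor:KS}}\label{sec:cases}

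\subsection{Distinct growth rates}
Given $\sigma_o=b$, continue the in-edge times of the root beyond time $1$, and set $y_0=x$. The variables $f_i\log(y_{i+1}/y_i)$ are independent exponentials with rate $\lambda_b$. As $x\to0$, any fixed number of them is observed with probability tending to one. In case~(a), the model is therefore separating, by the law of large numbers.

\subsection{Equal growth rates}
In case~(b), it remains to treat $\lambda_1=\lambda_2$. We check that in case~(c) all the rates are equal. Suppose that $D_b>D_{b'}$. In \model\ 1 we have $\lambda_b=m/(kD_b)$. In \model\ 2, with $Z=\kappa D$, we have
\[
\lambda_b-\lambda_{b'}=\frac{m\theta}{k}\Big(\frac1{Z_b}-\frac1{Z_{b'}}\Big),\qquad Z_b-Z_{b'}=\theta(D_b-D_{b'}).
\]
In both models $\lambda_b<\lambda_{b'}$. Since $\E_b[f(\deg(o))]$ is nondecreasing in $\lambda_b$, this contradicts~\eqref{eq:D}. So all the $D_b$ are equal, all the $\lambda_b$ are equal, and $P^\up=P^\dn=\kappa$.

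In both remaining cases, the history of the root carries no information on its label, and $P^\dn$ is invertible. Suppose first that $M^{+,\dn}_y$ is trivial for every $y$. Then $V^\dn_y[M^+]$ is trivial. It contains a copy of $M^{+,\up}_y$, because $m\ge2$. So all the messages are trivial, $\alpha^\star=\max_ap_a$, and a constant estimator is optimal.

Otherwise, $M^{+,\dn}_{y_1}$ is nontrivial for some $y_1$. Then $M^{+,\dn}_{y_1}(B_{ab})\le\beta'<1$ for all $a\ne b$, because $k=2$ or by symmetry. By Lemma~\ref{lem:scale}(i) and induction on the iterates $F_0^R(M^{\rm all})$, we have $M^{+,\dn}_y\succeq M^{+,\dn}_{y_1}$ for $y\le y_1$. Let $d_1$ be the number of in-edges of the root before time $y_1$. As in~\eqref{eq:decay},
\[
V^\circ_x[M^+](\err)\le k^2\,\E\big[\beta'^{\,d_1}\mid o\text{ is born at }x\big]\longrightarrow0\qquad\text{as }x\to0 .
\]
The model is separating, and Theorem~\ref{th:main}(ii) applies. This proves Theorem~\ref{th:cases}. \qed

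\subsection{Proof of Corollary~\ref{cor:KS}}
The vertices of $T$ that are reached from $o$ along out-edges form an $m$-ary tree. On this tree the labels are broadcast through the symmetric channel $\kappa$. Mossel~\cite{Mos} proved that if $m\theta>1$ and $k$ is large enough, the labels at depth $R$ allow the label of the root to be guessed with probability at least $1/k+c$, where $c>0$ does not depend on $R$. Hence $\alpha^\star>1/k$, and Theorem~\ref{th:cases}(c) applies. \qed

\section{Remaining proofs}\label{sec:remaining}

\subsection{Proof of Lemma~\ref{lem:weights}}

Fix $b$. For $s\in[0,1]$, consider $D_{ns}(b)/n$ and, for each $j\ge0$, the number of vertices of $G_{ns}$ with label $b$ and degree at least $m+j$, divided by $n$. These quantities change by $O(1/n)$ at each step. Almost surely, every subsequence thus has a further subsequence along which they converge uniformly to Lipschitz functions $D(s)$ and $x_j(s)$. We have $x_0(s)=p_bs$ and $p_bs\le D(s)\le Cs$.

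By Azuma's inequality, the martingale parts are almost surely negligible. Multiple edges to a vertex of bounded degree contribute $O(1/t)$ to the drift at step $t$. Therefore
\begin{equation}\label{eq:fluid}
x_j'=\varphi'f_{j-1}(x_{j-1}-x_j)\qquad(j\ge1),
\end{equation}
where $\varphi'(s)=m(p\kappa)_b/D(s)$ in \model\ 1, and $\varphi'(s)=\lambda_b/s$ under Assumption~\ref{ass}. Normalize by $\varphi(1)=0$. Then $\varphi$ maps $(0,1]$ onto $(-\infty,0]$, and we call its inverse $S$. Let $\xi_j$ be a sum of independent exponential variables with rates $f_0,\dots,f_{j-1}$. Solving~\eqref{eq:fluid} by induction on $j$ gives
\begin{equation}\label{eq:solved}
x_j(s)=p_b\,\E\big[S(\varphi(s)-\xi_j)\big].
\end{equation}
If $\gamma<1$, then $f(d)=o(d)$ while the total degree is $O(n)$, so
\begin{equation}\label{eq:Dsum}
D=\sum_{j\ge0}f_j(x_j-x_{j+1}).
\end{equation}

We first prove Assumption~\ref{ass} in \model\ 1. For $\gamma=1$, the increments of $D_t(b)$ are i.i.d.\ and bounded, and the law of large numbers applies. For $\gamma<1$, we sum~\eqref{eq:fluid} over $j$ and use~\eqref{eq:Dsum} to get $\sum_{j\ge1}x_j(s)=m(p\kappa)_bs$. By~\eqref{eq:solved},
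\[
S(r)=\int_0^\infty S(r-r')\,\mu(\mathrm dr')\quad\text{for }r\le0,\qquad\mu=\frac{p_b}{m(p\kappa)_b}\sum_{j\ge1}\P(\xi_j\in\cdot).
\]
By the Lau--Rao theorem~\cite{LR}, a positive continuous solution of such an equation, with $\mu$ $\sigma$-finite and absolutely continuous, is a multiple of $e^{ar}$, where $\int e^{-ar'}\mu(\mathrm dr')=1$. So $S(r)=e^{r/\lambda}$, where $\lambda$ is the unique solution of $\chi(\lambda)=m(p\kappa)_b/p_b$. Hence $D(1)=m(p\kappa)_b/\lambda$ along every subsequence, as required.

Now take either model under Assumption~\ref{ass}. By~\eqref{eq:solved}, $x_j(1)=p_b\E[e^{-\xi_j/\lambda_b}]$. This is the probability that $o$ has label $b$ and degree at least $m+j$, so the degree distributions converge. Summing over $j$, and using~\eqref{eq:fluid}, we find
\[
\E_b[\deg(o)-m]=\chi(\lambda_b)=\lambda_b\,\E_b[f(\deg(o))].
\]
For $\gamma<1$, the identity $D_b=p_b\E_b[f(\deg(o))]$ is~\eqref{eq:Dsum}. For $\gamma=1$, counting edge ends gives $D_b=mp_b+\lambda_bD_b$. So $\lambda_b<1$, and $\E_b[\deg(o)]=\int_0^1mx^{-\lambda_b}\dd x=D_b/p_b$. This proves~\eqref{eq:D}.

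Finally, the limiting degree law has mean $m+\sum_b\lambda_bD_b=2m$. This is also the limit of the mean degree of $G_n$, and uniform integrability follows. \qed

\subsection{Proof of Proposition~\ref{prop:local}}

A \emph{pattern} consists of the discrete data of a proper $R$-neighborhood, together with an interval, bounded away from $0$, for each of its $q$ time coordinates. We order the in-edges of each vertex by time, so that a neighborhood determines its coordinates. Fix a pattern. Let $\mu$ be its probability in $T$, and let $Y_n$ be the number of vertices of $G_n$ whose neighborhood has this pattern.

\emph{Upper bound.} Fix $\eps>0$. Let $\Omega_n$ be the event that $|w_t/w-1|\le\eps$ entrywise, from the earliest time allowed by the pattern up to $n$. These events are typical. An \emph{assignment} gives distinct integer values to the $q$ coordinates, in a way that is compatible with the pattern. It is \emph{realized} if it describes the neighborhood of its root.

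Take $j=O(\log n)$ pairwise disjoint assignments. We bound the probability that $\Omega_n$ holds and all of them are realized, by conditioning successively on each arrival $t$. If no requirement has been violated before $t$, the current degrees of the assigned vertices are prescribed. There are three cases.
\begin{itemize}
\item If $t$ is an assigned vertex with label $a$, we get a factor $p_a$. Each of its prescribed out-edges, to a vertex $u$, gives a further factor at most $(1+\eps)w(a,\sigma_u)f(\deg_{t-1}(u))/t$.
\item If $t$ is the time of a dangling edge at $u$, we get a factor at most $(1+\eps)\lambda_{\sigma_u}f(\deg_{t-1}(u))/t$.
\item Otherwise, the edges of $t$ must avoid all the assigned vertices $u<t$. This has probability at most $\exp\big(-(1-\eps)\sum_u\lambda_{\sigma_u}f(\deg_{t-1}(u))/t+O(j^2/n^2)\big)$.
\end{itemize}
Omitting the third factor at the $qj$ special times costs a factor $e^{O(j^2/n)}$. For large $n$, the probability is thus at most the product, over the $j$ assignments, of $(1+C\eps)n^{1-q}$ times the density~\eqref{eq:density}. We sum over the assignments. On $\Omega_n$, the expected number of ordered $j$-tuples of disjoint realized assignments is then at most $((\mu+C'\eps)n)^j$.

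The degrees in the pattern are bounded, so a realized assignment meets at most $C$ others. The number of such tuples is therefore at least $(Y_n-Cj-j)_+^j$. Take $j=A\log n$, with $A$ large in terms of $\eps$. Markov's inequality gives
\[
\P\big(\Omega_n,\ Y_n\ge(\mu+3C'\eps)n\big)\le n^{-2}
\]
for large $n$. By the Borel--Cantelli lemma, $\limsup Y_n/n\le\mu$ almost surely.

\emph{No loss of mass.} Fix $\eps>0$ and $\Delta$. Call a vertex \emph{bad} if it belongs to $[\eps n]$ or has degree more than $\Delta$ in $G_n$. Consider a cycle of length at most $2R+2$ without bad vertices, where a double edge counts as a cycle. When its youngest vertex arrived, two of its edges chose targets that were equal, or joined by a path of length at most $2R$, with all degrees involved at most $\Delta$. As long as $w_t$ is bounded, this has conditional probability $O(1/n)$. Almost surely, only $o(n)$ vertices close such a cycle.

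By uniform integrability, a small fraction of the vertices has only a small fraction of the vertices within distance $R+1$. Let $\zeta>0$, and take $\eps$ small and $\Delta$ large. Almost surely, for large $n$, all but $\zeta n$ vertices then have a proper neighborhood with degrees at most $\Delta$ and times larger than $\eps$.

Split these neighborhoods into finitely many patterns, using an arbitrarily fine grid. Their frequencies sum to at least $1-\zeta$, and each is asymptotically at most its probability in $T$. So, asymptotically, the absolute differences between the frequencies and the probabilities sum to at most $\zeta$. The proposition follows by refining the grid and letting $\zeta\to0$. \qed

\end{document}
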